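\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\bO}{\mathbf b\Omega}
\newcommand{\n}{\mathbf n}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\epsilon}

\title[Bergman kernel estimates on domains of finite type]{Bergman kernel and Bekoll\'e-Bonami estimates on pseudoconvex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a pointwise off-diagonal estimate for the Bergman kernel on every smoothly bounded pseudoconvex domain of finite type in $\C^n$. The kernel at $(z,w)$ is bounded by its diagonal values at the points obtained by pushing $z$ and $w$ inward, to a depth given by a non-isotropic distance between them. Up to an arbitrarily small loss in the exponent, we determine exactly which distances can be used: they are those for which analytic discs near the boundary are small. On domains defined by sums of squares of holomorphic functions there is no loss, and we deduce a weighted $L^p$ estimate of Bekoll\'e-Bonami type on all such domains.

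\medskip\noindent
{\bf AMS Classification Numbers}: 32A25, 32A36, 32T25, 32U35, 42B20
\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\C^n$ with Bergman kernel $K(z,w)$, and write $K(z)=K(z,z)$. With $dV$ denoting Lebesgue measure, the Bergman projection and its positive counterpart are
\[
Pf(z)=\int_\Omega K(z,w)f(w)\,dV(w),\qquad P^+f(z)=\int_\Omega |K(z,w)|f(w)\,dV(w).
\]
The model for the weighted theory of these operators is the following result \cite{BB,Bek}.

\begin{thm}[Bekoll\'e-Bonami]\label{t:BB}
Let $\Omega$ be the unit ball, let $1<p<\infty$, let $\sigma$ be a weight, and put $\nu=\sigma^{-1/(p-1)}$. Each of $P$ and $P^+$ is bounded on $L^p(\sigma)$ if and only if
\[
\mathcal B_p(\sigma)=\sup_T\ V(T)^{-p}\int_T\sigma\,dV\Big(\int_T\nu\,dV\Big)^{p-1}<\infty,
\]
where $T$ runs over the Carleson tents.
\end{thm}

Quantitative versions are due to Pott and Reguera \cite{PR} and to Rahm, Tchoundja and Wick \cite{RTW}. Huo, Wagner and Wick \cite{HWW} (see also \cite{GHK}) obtained them on the \emph{simple} domains. These are the strictly pseudoconvex domains, together with the domains of finite type that lie in $\C^2$, are convex, or are decoupled.

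The restriction to simple domains comes from one ingredient. There one knows that $|K(z,w)|\le C/V(T)$, where $T$ is the smallest tent containing $z$ and $w$ \cite{Fe,NRSW,Mc1,Mc3}. If $T$ has height $\delta$, and $z_\delta,w_\delta$ are the points at depth $\delta$ above $z,w$, this can be written
\begin{equation}\label{e:model}
|K(z,w)|^2\le C\,K(z_\delta)K(w_\delta).
\end{equation}
Such estimates have been extended to other classes by means of adapted coordinates or extremal bases \cite{Ko,CD}. A general domain of finite type has no such structure, and Herbort \cite{He1} showed that even $K(z)$ may contain logarithmic factors. In that generality, the off-diagonal results known to us are Kerzman's smoothness theorem \cite{Ke}, its isotropic quantitative forms (see \cite{KR}), and Chen's bound \cite{Ch} for $|K(z,w)|^2/K(z)K(w)$ in terms of the depths of $z$ and $w$. None of them sees the non-isotropic geometry of the boundary. This paper finds the geometry that governs \eqref{e:model} on all domains of finite type.

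From now on $\Omega$ is smoothly bounded, pseudoconvex, and of finite D'Angelo type. We write $X\lesssim Y$ when $X\le CY$, and $X\approx Y$ when also $Y\lesssim X$. Let $r(z)=\operatorname{dist}(z,\bO)$. Near $\bO$, let $\pi(z)$ be the nearest boundary point and $\n(z)$ the inner unit normal at $\pi(z)$. Fix a small $\e_0>0$. For $0<\delta\le\e_0$ put
\[
z_\delta=\pi(z)+\delta\,\n(z)\ \text{ if }r(z)<\delta,\qquad z_\delta=z\ \text{ otherwise},
\]
and put $z_\delta=z_{\e_0}$ for $\delta>\e_0$.

\begin{de}
A \emph{gauge} is a symmetric function $d$ on $\Omega\times\Omega$ such that
\[
d(z,w)\lesssim d(z,x)+d(x,w),\qquad r(z)\lesssim d(z,w)\lesssim r(z)+|z-w|.
\]
Points $x,y\in\Omega$ are \emph{linked} if $x=\gamma(0)$ and $y=\gamma(\zeta)$ for some holomorphic map $\gamma$ of the unit disc into $\Omega$ and some $|\zeta|\le1/10$.
\end{de}

On a simple domain, the height of the smallest tent containing $z$ and $w$ is a gauge. Our main result is the following.

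\begin{thm}\label{t:main}
Let $\Omega\subset\C^n$ be any smoothly bounded pseudoconvex domain of finite type, and let $d$ be a gauge. The following are equivalent.
\begin{enumerate}
\item For every $\e>0$ there is $C_\e$ such that, for all $z,w\in\Omega$,
\[
|K(z,w)|^2\le C_\e\,K(z_\delta)K(w_\delta),\qquad \delta=d(z,w)^{1+\e}.
\]
\item For every $\e>0$ there is $C_\e$ such that $d(x,y)\le C_\e\,r(x)^{1-\e}$ whenever $x$ and $y$ are linked.
\end{enumerate}
For every $a\in(0,1]$, both hold for the gauge
\begin{equation}\label{e:da}
d_a(z,w)=\inf\Big\{\Big(\sum_{i=0}^k r(x_i)^a\Big)^{1/a}:\ x_0=z,\ x_k=w,\ x_{i-1}\text{ and }x_i\text{ linked}\Big\}.
\end{equation}
\end{thm}

Formula \eqref{e:da} is a discrete form of the conformal deformations in \cite{BHK}. By \eqref{e:chain} below, any gauge with $d(x,y)\lesssim r(x)$ for linked points is $\lesssim d_a$ when $a$ is small. For instance, Cho's bound for the Kobayashi metric \cite{Cho} gives $d_a(z,w)\gtrsim|z-w|^{1/a}$ for small $a$.

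The loss disappears on a large class of non-simple domains. Call $\Omega$ a \emph{sum-of-squares domain} if it has a defining function $|F|^2-1$, with $F$ a holomorphic map from a neighborhood of $\overline\Omega$ to some $\C^{n'}$. Finite type is then automatic \cite{DF2}. The class contains bounded versions of Herbort's example and of the monomial-type domains studied by Nagel and Pramanik \cite{NP}.

\begin{thm}\label{t:sos}
On every sum-of-squares domain, \eqref{e:model} holds with $\delta=|1-\langle F(z),F(w)\rangle|$.
\end{thm}

On these domains $K(z_\delta)$ need not be comparable to the reciprocal volume of a tent, so it must enter the Bekoll\'e-Bonami constant. For $\zeta\in\bO$ and $\delta>0$ put
\[
T(\zeta,\delta)=\{z\in\Omega:|1-\langle F(z),F(\zeta)\rangle|<\delta\},\qquad k_\delta(z)=K(z_\delta)^{1/2},
\]
\[
[\sigma]_p=\sup_{\zeta,\delta}\int_{T(\zeta,\delta)}k_\delta^p\,\sigma\,dV\Big(\int_{T(\zeta,\delta)}k_\delta^{p'}\nu\,dV\Big)^{p-1}.
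\]
When $k_\delta^2\approx1/V(T)$, as on the ball, this is comparable to $\mathcal B_p(\sigma)$.

\begin{thm}\label{t:weight}
On every sum-of-squares domain, for $1<p<\infty$ and every weight $\sigma$,
\[
\|P\|_{L^p(\sigma)}\le\|P^+\|_{L^p(\sigma)}\lesssim[\sigma]_p^{1+\frac1{p(p-1)}}.
\]
If $F$ is a polynomial map, then $[1]_2<\infty$, so $P^+$ is bounded on $L^2(\Omega)$.
\end{thm}

The proofs use no special coordinates and no scaling. We first prove a Sobolev estimate of variable order for $P$. It combines Agmon-type weights, as in \cite{Chr,BC}, with Bell's integration by parts \cite{Bell}. It gives kernel bounds in terms of any K\"ahler metric whose potential has self-bounded gradient in McNeal's sense \cite{Mc2}. We then build such a metric from the jets of the Bergman kernel, and show that its small balls can be crossed by short chains of analytic discs.

Section 2 collects the known results we use. Section 3 contains the Sobolev estimate and Section 4 its pointwise consequences. The metric is constructed in Section 5. Theorem \ref{t:main} is proved in Section 6, and Theorems \ref{t:sos} and \ref{t:weight} in Section 7. Section 8 gives an example, and Section 9 lists open questions.

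\section{Non-isotropic distances and the Green function}

Let $K_U$ denote the Bergman kernel of an open set $U$. Let $g_x$ be the pluricomplex Green function of $\Omega$ with pole $x$, and put $A_x=\{g_x<-1\}$. We use the following facts.

\smallskip
(F1) \cite{MS} For every gauge there is $\beta\in(0,1]$ such that, uniformly in $k\geq1$,
\begin{equation}\label{e:chain}
d(x_0,x_k)^\beta\lesssim\sum_{i=1}^k d(x_{i-1},x_i)^\beta.
\end{equation}

(F2) \cite{Ca2} For every $A$ there is a plurisubharmonic $\lambda_A\in C^\infty(\overline\Omega)$ with $0\le\lambda_A\le1$ and $\ddb\lambda_A\ge A\,\ddb|z|^2$ near $\bO$. Moreover $P$ preserves $C^\infty(\overline\Omega)$. This is the only use of finite type in the proofs.

(F3) \cite{DF1} There are a smooth defining function $-\rho$ and $\eta>0$ such that $-\rho^\eta$ is strictly plurisubharmonic in $\Omega$. We normalize so that $\lambda_0=-\log\rho\ge1$. Then $\rho\approx r$ and $\ddb\lambda_0>\eta\,i\partial\lambda_0\wedge\db\lambda_0$.

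(F4) \cite{De1} The function $g_x$ is continuous and tends to $0$ at $\bO$. For $t>0$, the total Monge-Amp\`ere mass of $\max(g_x,-t)$ is $(2\pi)^n$.

(F5) \cite{Bl1}, \cite[Theorem 4.1]{CF} Given $\e>0$, if $r(x)$ is small enough then $r(x)^{1+\e}\le r\le r(x)^{1-\e}$ on $A_x$.

(F6) \cite{He2}, \cite[Section 2]{Ch} On every bounded pseudoconvex domain, $K_{A_x}(x)\le C_nK(x)$. By iteration, $K_{\{g_x<-t\}}(x)\le C_n^{t+1}K(x)$ for $t>0$.

(F7) \cite{DFH} For balls $B'\Subset B$ we have $K_{\Omega\cap B}(x)\lesssim K(x)$ for $x\in\Omega\cap B'$.

\smallskip
Choose $R_0$, and then $\e_0<R_0/10$, so small that the following holds. If $r(x)\le\e_0$ and $U_x=\Omega\cap\B(\pi(x),R_0)$, then
\begin{equation}\label{e:cone}
U_x+v\subset\Omega\quad\text{whenever }|v-t\n(x)|\le t/2,\quad 0<t\le\e_0.
\end{equation}

\begin{lem}\label{l:trans}
For $x,v,t$ as in \eqref{e:cone}, $K(x+v)\lesssim K(x)$. Given $\e>0$, if $r(x)$ is small enough then also $K(x+t\n(x))\lesssim t^{-1}r(x)^{1-\e}K(x)$.
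\end{lem}

\begin{proof}
By (F7), $K(x+v)\le K_{U_x+v}(x+v)=K_{U_x}(x)\lesssim K(x)$.

For the second claim, let $h\in A^2(\Omega)$ have norm one. For $y\in U_x$, bound $|h(y+t\n(x))|^2$ by its mean over the ball of radius $t/2$. The collar $\{r\le u\}$ meets any such ball in volume $\lesssim ut^{2n-1}$. Hence Fubini's theorem and (F5) give
\[
\int_{U_x\cap A_x}|h(y+t\n(x))|^2\,dV(y)\lesssim r(x)^{1-\e}/t.
\]
The Green function of $U_x$ is at least $g_x$. So (F6) and (F7) give $K_{U_x\cap A_x}(x)\lesssim K_{U_x}(x)\lesssim K(x)$, and the claim follows.
\end{proof}

\begin{lem}\label{l:da}
Each $d_a$ is a gauge satisfying condition (2) of Theorem \ref{t:main}.
\end{lem}

\begin{proof}
Being linked is a symmetric relation, $d_a^a$ obeys the triangle inequality, and $d_a(z,w)\ge r(z)$. Points with $|x-y|\le r(x)/10$ are linked. Put $t=r(z)+|z-w|$. We can go from $z$ to $z_t$ and from $w$ to $w_t$ by steps of geometrically increasing depth, and from $z_t$ to $w_t$ in boundedly many steps at depth $\lesssim t$. Thus $d_a(z,w)\lesssim t$.

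If $\gamma(0)=x$, then $g_x(\gamma(\zeta))\le\log|\zeta|$. So a point $y$ linked to $x$ lies in $A_x$. Now (2) follows from $d_a(x,y)\lesssim r(x)+r(y)$ and (F5).
\end{proof}

\section{Weighted Sobolev estimates for the Bergman projection}

Fix an integer $M\ge1$ and a smooth plurisubharmonic function $\lambda$ on $\Omega$, and set $\Theta=\ddb(M\lambda_0+\lambda)$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\rho^M)$, and let $P_M$ be the orthogonal projection onto its holomorphic subspace $A^2(\rho^M)$. In this section $\psi$ is a bounded, locally Lipschitz, real function with
\begin{equation}\label{e:psi}
|\db\psi|_\Theta\le1/20,
\end{equation}
and $\|u\|_\psi^2=\int_\Omega|u|^2e^{2\psi}\rho^M\,dV$. Forms are measured pointwise in $\Theta$.

\begin{lem}\label{l:agmon}
If $|\db\lambda|_\Theta\le1/10$, then for $v\in L^2(\rho^M)$,
\[
\|P_Mv\|_\psi\le3\|v\|_\psi,\qquad\|v-P_Mv\|_\psi\le3\|\db v\|_\psi.
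\]
\end{lem}

\begin{proof}
First, every $\db$-closed $(0,1)$-form $\phi$ with $\|\phi\|_{-\psi}<\infty$ has a solution of $\db u=\phi$ with
\begin{equation}\label{e:solve}
\|u\|_{-\psi}\le2\|\phi\|_{-\psi}.
\end{equation}
We recall the argument from \cite{BC,Bl2}. Put $\varphi=M\lambda_0+\lambda$ and $\psi'=\lambda/2-\psi$, so that $|\db\psi'|_\Theta\le1/10$ and $e^{2\psi'-\varphi}=e^{-2\psi}\rho^M$. On a relatively compact pseudoconvex subdomain, let $u$ be the minimal solution in $L^2(e^{\psi'-\varphi})$. Then $ue^{\psi'}$ is orthogonal to the holomorphic functions in $L^2(e^{-\varphi})$. H\"ormander's estimate gives $\|u\|_{-\psi}\le\|\phi+u\db\psi'\|_{-\psi}$ on the subdomain. Absorb the last term and take a weak limit along an exhaustion.

Let $h=P_Mv$. By \eqref{e:solve} there is $u_1$ with $\db u_1=\db(he^{2\psi})$ and $\|u_1\|_{-\psi}\le\frac15\|h\|_\psi$. Since $he^{2\psi}-u_1\in A^2(\rho^M)$,
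\[
\|h\|_\psi^2=\langle v,he^{2\psi}-u_1\rangle+\langle h,u_1\rangle\le\tfrac65\|v\|_\psi\|h\|_\psi+\tfrac15\|h\|_\psi^2.
\]
Now let $u=v-h$, and solve $\db u_2=\db(ue^{2\psi})$ by \eqref{e:solve}. Since $u\perp A^2(\rho^M)$,
\[
\|u\|_\psi^2=\langle u,u_2\rangle\le\|u\|_\psi\big(2\|\db v\|_\psi+\tfrac15\|u\|_\psi\big).\qedhere
\]
\end{proof}

\begin{prop}\label{p:sob}
Suppose that $|\db\lambda|_\Theta\le1/20$, that \eqref{e:psi} holds, and that $0\le\psi\le M\lambda_0$. For every compactly supported $f\in L^2(\Omega)$,
\[
\int_\Omega|\nabla^MPf|^2e^{2\psi}\rho^M\,dV\le C\int_\Omega|f|^2e^{2\psi}\rho^{-M}\,dV,
\]
with $C$ independent of $\psi$ and $f$.
\end{prop}

\begin{proof}
Let $b\in C^\infty(\overline\Omega)$ and $\e>0$. Lemma \ref{l:agmon} still applies after $\lambda$ is replaced by $\lambda+e^{\lambda_A}/2000$. Taking $A$ large in (F2), we find a compact $E\subset\Omega$, independent of $\psi$, such that
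\begin{equation}\label{e:hankel}
\|(1-P_M)(bH)\|_\psi\le\e\|H\|_\psi+C_\e\|1_EH\|_\psi,\qquad H\in A^2(\rho^M).
\end{equation}

Let $A^\infty$ be the space of holomorphic functions in $C^\infty(\overline\Omega)$. It is dense in $A^2(\rho^M)$. Indeed, such functions are dense in the Bergman space of any smoothly bounded pseudoconvex domain \cite{Ca1}. Apply this to $\{(z,\xi)\in\Omega\times\C^M:|\xi|^2<\rho(z)\}$ and restrict to $\xi=0$.

Choose a smooth $(1,0)$ vector field $Z$ with $Z\rho=1$ near $\bO$. Then $\rho^j=Z(\rho^{j+1})/(j+1)+b_0\rho^{j+1}$ with $b_0$ smooth. Integrating by parts, we get first order operators $D_j$, with coefficients in $C^\infty(\overline\Omega)$ and involving only the derivatives $\partial/\partial z_k$, such that
\[
\int u\bar g\,\rho^j\,dV=\int(D_ju)\bar g\,\rho^{j+1}\,dV,\qquad u\in C^\infty(\overline\Omega),\ g\in A^\infty.
\]
Put $\mathcal D=D_{M-1}\cdots D_0$ and $h=Pf$. A radial mollification of $f$ does not change $h$, so $h\in A^\infty$ by (F2). Testing against $g\in A^\infty$ gives
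\begin{align}
P_M\mathcal Dh&=P_M(\rho^{-M}f),\label{e:i1}\\
\partial^\alpha h&=P_M\mathcal D\big((-1)^M\partial^\alpha(\rho^M)\,h\big),&&|\alpha|=M,\label{e:i2}\\
\partial^\alpha h&=P_M(\rho\,D_M\partial^\alpha h),&&|\alpha|<M.\label{e:i3}
\end{align}
For \eqref{e:i2}, first move $\partial^\alpha$ from $h$ onto $\rho^M$. No boundary terms appear.

Let $S=\sum_{|\alpha|\le M}\|\partial^\alpha h\|_\psi$, which is finite, and let $S'$ be the part with $|\alpha|<M$. On a compact set $E$ the weight $\psi$ is uniformly bounded, so $\|1_E\partial^\alpha h\|_\psi\le C_E\|f\|_{L^2}$. By Lemma \ref{l:agmon}, identities \eqref{e:i2} and \eqref{e:i3} give
\[
S\le C\|\mathcal Dh\|_\psi+CS',\qquad S'\le\e S+C_\e\|f\|_{L^2}.
\]
By \eqref{e:i1} and \eqref{e:hankel},
\[
\|\mathcal Dh\|_\psi\le3\|\rho^{-M}f\|_\psi+\e S+C_\e\|f\|_{L^2}.
\]
Take $\e$ small, and note that $\|f\|_{L^2}\le\|\rho^{-M}f\|_\psi$.
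\end{proof}

\section{Estimates for the Bergman kernel function}

Call a smooth plurisubharmonic function $\lambda$ \emph{self-bounded} if $i\partial\lambda\wedge\db\lambda\lesssim\ddb\lambda$.

\begin{de}
Let $0\le\theta<1$. A gauge $d$ is \emph{$\theta$-tame} if there is a self-bounded $\lambda$ such that $d(x,y)\lesssim r(x)^{1-\theta}$ whenever $x$ and $y$ are joined by a path of length at most $1$ in the metric $\omega=\ddb(\lambda_0+\lambda)$.
\end{de}

By (F3), $r$ changes by a bounded factor along such a path. Subdividing paths, we see that $\lambda$ may be multiplied by any positive constant.

\begin{prop}\label{p:point}
Let $d$ be $\theta$-tame. For each $x$ let $B_x\ni x$ be an open set on which $r\approx r(x)$ and $d(\cdot,x)\lesssim r(x)$, uniformly in $x$. For every $N$ there is $M$ such that, whenever $r(x)\le4r(y)$,
\[
r(x)^M|\nabla_x^MK(x,y)|\lesssim\Big(\frac{r(x)}{t}\Big)^N\big(K_{B_x}(x)K_{B_y}(y)\big)^{1/2},\qquad t=d(x,y)^{1/(1-\theta)}.
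\]
\end{prop}

\begin{proof}
Normalize $\lambda$ so that $i\partial\lambda\wedge\db\lambda\le\ddb\lambda/400$, and take $M\ge2N$. The function $f=1_{B_y}K_{B_y}(\cdot,y)$ satisfies $Pf=K(\cdot,y)$ and $\|f\|_{L^2}^2=K_{B_y}(y)$. If $\psi$ is as in Proposition \ref{p:sob} and vanishes on $B_y$, we therefore get
\begin{equation}\label{e:pt}
r(x)^M|\nabla_x^MK(x,y)|\lesssim\Big(\frac{r(x)}{r(y)}\Big)^{M/2}\sup_{B_x}e^{-\psi}\ \big(K_{B_x}(x)K_{B_y}(y)\big)^{1/2}.
\end{equation}
Let $c_1$ be a small constant. If $r(y)\ge c_1t$, the choice $\psi=0$ finishes the proof.

Suppose $r(y)<c_1t$. Put $\kappa=\beta(1-\theta)$, and let $\ell(u)$ be the infimum of $\int\rho^\kappa\,ds_\omega$ over paths from $B_x$ to $u$. Cut a path from $B_x$ to $B_y$ into pieces of length $1$ and a shorter last piece. Tameness and \eqref{e:chain} give
\[
t^\kappa=d(x,y)^\beta\lesssim r(y)^\kappa+\int\rho^\kappa\,ds_\omega.
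\]
For small $c_1$ it follows that $\ell\ge c_2t^\kappa$ on $B_y$. So $\chi=\max(0,1-\ell/(c_2t^\kappa))$ equals $1$ on $B_x$, vanishes on $B_y$, and satisfies $|\db\chi|_\omega\lesssim(\rho/t)^\kappa$. Define
\[
\psi=N\chi\,\log^+\frac{ct}{\max(\rho,\rho(x))}.
\]
Since $\Theta\ge\omega$ and $\Theta\ge M\ddb\lambda_0$,
\[
|\db\psi|_\Theta\le\frac N{\sqrt{M\eta}}+CN\sup_{0<u<ct}\Big(\frac ut\Big)^\kappa\log\frac{ct}u\le\frac N{\sqrt{M\eta}}+C'Nc^\kappa.
\]
For large $M$ and small $c$, the function $\psi$ meets the hypotheses of Proposition \ref{p:sob}. On $B_x$ we have $e^{-\psi}\lesssim(r(x)/t)^N$, so \eqref{e:pt} gives the result.
\end{proof}

We next integrate along the normals. Given $0<\delta\le\e_0$, put $\Gamma_z=\{z\}$ if $r(z)\ge\delta$, and otherwise
\[
\Gamma_z=\{\pi(z)+\xi\n(z):\ \xi\in\C,\ |\xi-s|\le s/10\text{ for some }s\in[r(z),2\delta]\}.
\]
For $x\in\Gamma_z$ and $y\in\Gamma_w$ we have $d(z,w)\lesssim d(x,y)+\delta$. Hence there is $c_*>0$ such that
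\begin{equation}\label{e:sep}
d(x,y)\gtrsim d(z,w)\ \text{ on }\Gamma_z\times\Gamma_w,\quad\text{provided }\delta\le c_*d(z,w).
\end{equation}
We take $c_*$ so small that $c_*d\le\e_0$ everywhere.

\begin{lem}\label{l:taylor}
Suppose that $r(x)^M|\nabla_x^MK(x,y)|\le Q\,r(x)/\delta$ for all $(x,y)$ in $(\Gamma_z\times\Gamma_w)\cup(\Gamma_w\times\Gamma_z)$ with $r(x)\le\min(3\delta,4r(y))$. Then
\[
|K(z,w)|\le C_M\big(Q+K(z_\delta)^{1/2}K(w_\delta)^{1/2}\big).
\]
\end{lem}

\begin{proof}
Let $u$ be holomorphic or antiholomorphic. If $r(z)<\delta$, expand $\tilde u(s)=u(\pi(z)+s\n(z))$ about $s=2\delta$ to order $M-1$. This gives $u(z)=T_zu+R_zu$, where by Cauchy's estimates and Taylor's formula
\[
|T_zu|\lesssim\max_{|\xi-2\delta|\le\delta/5}|\tilde u(\xi)|,\qquad|R_zu|\lesssim\int_{r(z)}^{2\delta}s^M|\tilde u^{(M)}(s)|\frac{ds}s.
\]
If $r(z)\ge\delta$, put $T_zu=u(z)$ and $R_z=0$. Apply this decomposition in both variables of $K$.

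The term $T_zT_wK$ is $\lesssim K(z_\delta)^{1/2}K(w_\delta)^{1/2}$, by $|K(x,y)|^2\le K(x)K(y)$ and Lemma \ref{l:trans}. In $R_zT_wK$ we have $r(x)\le2\delta$ and $r(y)\ge\delta$, so this term is $\lesssim Q$. The term $T_zR_wK$ is symmetric.

In $R_zR_wK$, at depths $s\le s'$, apply the hypothesis in the first variable and Cauchy's estimate on $|\xi-s'|=s'/10$ in the second. For $s'\le s$ exchange the roles. The result is
\[
|R_zR_wK|\lesssim Q\int_0^{2\delta}\!\!\int_0^{2\delta}\frac{\min(s,s')}\delta\,\frac{ds}s\frac{ds'}{s'}\lesssim Q.\qedhere
\]
\end{proof}

\section{Analytic discs and K\"ahler metrics}

\begin{prop}\label{p:tame}
A gauge satisfying condition (2) of Theorem \ref{t:main} is $\theta$-tame for every $\theta\in(0,1)$.
\end{prop}

The proof occupies this section. Fix a small $\tau>0$ and an integer $m\ge20n/\tau$. Constants may depend on both. For $x\in\Omega$ write
\[
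s=r(x),\qquad L=\log(1/s),\qquad g=g_x.
\]
Since $d$ is bounded, we may assume that $s$ is as small as needed. By (F5), $s^{3/2}\le r\le s^{1-\tau}$ on $A_x$. So functions of norm at most one in $A^2(\Omega)$ satisfy $|h|\le s^{-2n}$ and $|\nabla h|\le s^{-2n-2}$ there.

\subsection{A proper map of bounded volume}
Let $\mathcal I_k$ be the space of $h\in A^2(\Omega)$ vanishing to order at least $k$ at $x$. Put $\Phi_k(y)=\sup\{|h(y)|:h\in\mathcal I_k,\ \|h\|\le1\}$. As in Demailly's approximation theorem \cite{De2},
\begin{equation}\label{e:dem}
\Phi_k\ge c\,e^{(k+n)g}\ \text{ on }\Omega,\qquad\Phi_k\le s^{-2n}e^{k(g+1)}\ \text{ on }A_x.
\end{equation}
For the first bound, extend from a point with the weight $e^{-2(k+n)g}\ge1$ by the Ohsawa-Takegoshi theorem \cite{OT}. The singularity of the weight puts the extension in $\mathcal I_k$. For the second, let $h\in\mathcal I_k$ have norm at most one. The function equal to $\max(g,k^{-1}\log(s^{2n}|h|)-1)$ on $A_x$, and to $g$ elsewhere, is negative and plurisubharmonic with a logarithmic pole at $x$. It is therefore at most $g$.

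Let the components of $H:\Omega\to\C^q$ be an orthonormal basis of $\mathcal I_m\ominus\mathcal I_{2m}$. Then $q$ depends only on $m$ and $n$, and $|H|^2=\Phi_m^2-\Phi_{2m}^2$. Where $g\le-\tau L$ we have $s^{-2n}\le e^{-mg/10}$. Also $n\le m/10$. So \eqref{e:dem} gives
\begin{equation}\label{e:H}
\tfrac54mg\le\log|H|\le\tfrac34mg\quad\text{on }\{g\le-\tau L\}.
\end{equation}
Put $R=s^{2m\tau}$ and $W=\{g<-\tau L,\ |H|<R\}$. By \eqref{e:H}, $g<-\frac85\tau L$ on $W$. Hence $H/R$ is a proper map of $W$ into the unit ball $\B^q$. Also by \eqref{e:H},
\begin{equation}\label{e:inner}
\{g<-3\tau L\}\subset W\cap\{|H|\le R/2\}.
\end{equation}

On $\{g<-\tau L\}$ consider the bounded plurisubharmonic functions
\[
u=5m\max(g+\tau L,-L),\qquad v=\tfrac12\log(|H|^2+R^2).
\]
On the boundary of this set, $v<0=u$. On $W$ we have $u<v$, by \eqref{e:H} and $g<-\frac85\tau L$. The comparison principle \cite{BT} and (F4) give
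\[
\int_W(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n\le(10\pi m)^n.
\]
Since $dd^cv\ge\frac18dd^c|H/R|^2$ on $W$, we conclude that
\begin{equation}\label{e:vol}
\int_W\big(dd^c|H/R|^2\big)^n\lesssim1.
\end{equation}

\begin{lem}\label{l:cover}
There are $O(1)$ open sets $W_i\subset W$ and proper holomorphic maps $G_i:W_i\to\B^n(0,10)$, of degree at most $D=O(1)$, such that $|\nabla G_i|\le s^{-C}$ and the sets $G_i^{-1}(\B^n(0,1))$ cover $\{g<-3\tau L\}$.
\end{lem}

\begin{proof}
The fibers of $H|_W$ are compact, hence finite. By Remmert's theorem and \eqref{e:vol}, $Y=(H/R)(W)$ is an analytic subset of $\B^q$ of pure dimension $n$ and bounded volume.

Consider boxes $b+\B^n(0,10\mu)\times\B^{q-n}(0,\mu')\Subset\B^q$ in arbitrary unitary coordinates. Call such a box \emph{good} for $Y$ if $Y$ misses $b+\overline{\B^n(0,10\mu)}\times\mathbf b\B^{q-n}(0,\mu')$. Its \emph{core} is the box with $\mu$ in place of $10\mu$. For a fixed analytic set of dimension at most $n$, every point is the center of a good box. So finitely many cores cover $\overline{\B^q(0,1/2)}$.

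The number of boxes and $1/\mu$ can be bounded in terms of the volume of $Y$. Otherwise, take a sequence of sets of bounded volume that need worse and worse bounds. By Bishop's theorem \cite{Bis}, a subsequence converges locally in the Hausdorff sense to an analytic set of dimension $n$ or to the empty set. Boxes good for the limit are good for all late terms, a contradiction.

Let $W_i$ be the nonempty preimages of the boxes. Let $G_i$ be $H/R$ followed by the rescaled projection onto the first factor. It is proper because the box is good, and its degree is bounded by \eqref{e:vol}. The covering property follows from \eqref{e:inner}.
\end{proof}

\subsection{Chains of discs}

\begin{lem}\label{l:discs}
If $y$ is joined to $x$ by a path in $\{g<-3\tau L\}$, then $d(x,y)\lesssim s^{1-3\tau}$.
\end{lem}

\begin{proof}
Fix $G=G_i$ and let $J=\det G'$. The function $\Delta(b)=\prod_{G(z)=b}J(z)$ is holomorphic on $\B^n(0,10)$, and $|\Delta|\le s^{-C}$. A change of variables gives
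\[
\int_{\B^n(0,1)}\sum_{G(z)=b}|J(z)|^{-2}\,dV(b)\le V(\Omega).
\]
Hence $|\Delta(b_0)|\gtrsim1$ for some $b_0\in\B^n(0,1)$. We claim that every $z$ with $|G(z)|<1$ satisfies $d(z,z')\lesssim s^{1-3\tau}$ for some $z'\in G^{-1}(b_0)$.

For almost every $z$, the segment $S$ from $G(z)$ to $b_0$ misses $\{\Delta=0\}$. It suffices to treat such $z$, because points of $W$ within Euclidean distance $s$ satisfy $d\lesssim s^{1-\tau}$. Since $G$ is a covering over $\{\Delta\ne0\}$, the segment lifts to a path from $z$ to a point $z'\in G^{-1}(b_0)$.

In the complex line containing $S$, let $Z$ be the set of zeros of $\Delta$ within distance $4$ of $b_0$. By Jensen's formula, $\#Z\lesssim L$. Put $\varrho(b)=\min(1,\operatorname{dist}(b,Z))$. For $b\in S$, the disc of radius $\varrho(b)$ about $b$ in this line lifts to an analytic disc in $W$, centered at the corresponding point of the path.

We have $\int_{S\cap\{\varrho\ge s^{2D}\}}|db|/\varrho\lesssim L^2$. So this part of $S$ splits into $O(L^2)$ intervals whose lifted endpoints are linked. By condition (2) and $r\le s^{1-\tau}$, each such pair has $d\lesssim s^{1-2\tau}$.

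The rest of $S$ consists of $O(L)$ intervals of length $O(Ls^{2D})$. The $j$th coordinate of the lift of $b$ is a root of $\prod_{G(\xi)=b}(X-\xi_j)$. This monic polynomial has degree at most $D$, and its coefficients are bounded holomorphic functions of $b$. Along one of the short intervals, the coordinate therefore stays within $O((Ls^{2D})^{1/D})$ of a fixed set of at most $D$ points. By connectedness, the lifted interval has Euclidean diameter at most $s$. Now \eqref{e:chain} proves the claim.

By Lemma \ref{l:cover}, there are thus $O(1)$ centers such that each point of $\{g<-3\tau L\}$ is at $d$-distance $\lesssim s^{1-3\tau}$ from one of them. Divide the path from $x$ to $y$ into Euclidean steps of size at most $s$, and replace each point by its center. After deleting loops, we have a chain of $O(1)$ steps, each with $d\lesssim s^{1-3\tau}$.
\end{proof}

\subsection{The jet metric}
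For $y\in\Omega$, let $E_k(y)\subset A^2(\Omega)$ be the span of $e_\alpha=\db_y^\alpha K(\cdot,y)$, $|\alpha|<k$. Its orthogonal complement consists of the functions vanishing to order at least $k$ at $y$. Let $\Pi_k(y)$ be the orthogonal projection onto $E_k(y)$, and let $\Psi_k(y)$ be the logarithm of the Gram determinant of these $e_\alpha$.

Cauchy's estimates give $\Psi_k\le C\lambda_0$. The bounded polynomials $(\cdot-y)^\alpha/\alpha!$ are biorthogonal to the $e_\alpha$, so $\Psi_k\ge-C$.

Along a path $y(t)$ we have $\Pi_k'=X_k+X_k^*$, where $X_k$ vanishes on $E_k^\perp$ and
\[
X_ke_\alpha=(1-\Pi_k)e_\alpha'\in E_{k+1}.
\]
Because the $e_\alpha$ are antiholomorphic in $y$, differentiating the Gram determinant gives the standard identity $|y'|^2_{\ddb\Psi_k}=\|X_k\|_{HS}^2$. In particular $\Psi_k$ is plurisubharmonic. Put
\[
\Psi=\Psi_1+\dots+\Psi_m+C_1\lambda_0,
\]
with $C_1\ge1$ so large that $\lambda_0\le\Psi\lesssim\lambda_0$.

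\begin{lem}\label{l:jet}
A path starting at $x$ whose $\ddb\Psi$-length is at most $s^{4\tau}$ stays in $\{g<-3\tau L\}$.
\end{lem}

\begin{proof}
Let $h\in\mathcal I_m$ have norm one, and put $a_k(t)=\|\Pi_k(y(t))h\|$. Then
\[
(a_k^2)'=2\operatorname{Re}\,(X_k\Pi_kh,\Pi_{k+1}h)_{L^2}.
\]
Hence $|a_k'|\le|y'|_{\ddb\Psi}\,a_{k+1}$ almost everywhere, for $k\le m$. We have $a_k(0)=0$ for $k\le m$, and $a_{m+1}\le1$. Integrating $m$ times gives
\[
|h(y)|/K(y)^{1/2}=a_1\le s^{4m\tau}.
\]
By (F3), $r\approx s$ along the path, so $K(y)^{1/2}\le s^{-2n}$. Then \eqref{e:dem} yields $c\,e^{(m+n)g(y)}\le s^{4m\tau-2n}$. Since $2n\le m\tau/10$ and $n\le m/10$, this implies $g(y)<-3\tau L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tame}]
Let $u=\Psi/\lambda_0$, so that $1\le u\lesssim1$. Expand $\ddb(u\lambda_0)$ and use (F3) with the Cauchy-Schwarz inequality:
\begin{align*}
\ddb(u^2)&=\frac{2u}{\lambda_0}\Big(\ddb\Psi-u\,\ddb\lambda_0-2\operatorname{Re}(i\partial u\wedge\db\lambda_0)\Big)+2i\partial u\wedge\db u\\
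&\ge\lambda_0^{-1}\ddb\Psi+i\partial u\wedge\db u-C_2\,\ddb\lambda_0.
\end{align*}
Thus $\lambda=u^2+(C_2+1)\lambda_0$ is self-bounded, and $\ddb\lambda\ge\lambda_0^{-1}\ddb\Psi$.

A path from $x$ to $y$ of $\omega$-length at most $1$ has $r\approx s$ along it, and its $\ddb\Psi$-length is $O(\sqrt L)$. Cut it into $O(s^{-5\tau})$ pieces. Apply Lemmas \ref{l:jet} and \ref{l:discs} to each piece, with its initial point as the pole. By \eqref{e:chain},
\[
d(x,y)\lesssim s^{1-3\tau-5\tau/\beta}.
\]
Choose $\tau$ with $3\tau+5\tau/\beta\le\theta$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

The assertion about $d_a$ follows from Lemma \ref{l:da} and the equivalence, which we now prove.

\subsection{Condition (2) implies condition (1)}
Fix $\e>0$. Choose $\theta>0$ so small that the number $b$ defined by $1-b=\frac1{(1-\theta)(1+\e)}$ is positive. By Proposition \ref{p:tame}, $d$ is $\theta$-tame. Put
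\[
\delta=\min\big(d(z,w)^{1+\e},\,c_*d(z,w)\big).
\]
Apply Proposition \ref{p:point} with $B_x=\B(x,r(x)/2)$. For $x,y$ as in Lemma \ref{l:taylor}, \eqref{e:sep} gives $t\gtrsim\delta^{1-b}\gtrsim r(x)^{1-b}$. Also $K_{B_x}(x)K_{B_y}(y)\lesssim r(x)^{-4n}$. With $N\ge(2n+1)/b$, we obtain
\[
r(x)^M|\nabla_x^MK(x,y)|\lesssim r(x)^{bN-2n}\lesssim r(x).
\]
So Lemma \ref{l:taylor} applies with $Q\lesssim1$. Since $K(\cdot)\ge1/V(\Omega)$, it gives $|K(z,w)|^2\lesssim K(z_\delta)K(w_\delta)$.

If $\delta=d(z,w)^{1+\e}$, this is (1). Otherwise $\delta\gtrsim1$, so $|K(z,w)|\lesssim1$ and (1) holds again.

\subsection{Condition (1) implies condition (2)}
Fix a small $\e>0$. We first show that, for small $u$,
\begin{equation}\label{e:close}
r(x),r(y)\le u\ \text{ and }\ |K(x,y)|^2\ge\tfrac12K(x)K(y)\quad\Longrightarrow\quad d(x,y)\lesssim u^{1-2\e}.
\end{equation}
Let $\delta=\min(d(x,y)^{1+\e},\e_0)$. If $\delta\ge2u$, then (1) and Lemma \ref{l:trans} give
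\[
K(x)K(y)\lesssim K(x_\delta)K(y_\delta)\lesssim\delta^{-1}u^{1-\e}K(x)K(y).
\]
So $\delta\lesssim u^{1-\e}$ in all cases, which proves \eqref{e:close}.

Let $\gamma$ be an analytic disc in $\Omega$ and let $|\zeta_1|\le1/10$. We may assume that $s=r(\gamma(0))$ is small. Put $L=\log(1/s)$. The disc $|\zeta|<1/3$ is mapped into $A_{\gamma(0)}$. By (F5), $s^{1+\e}\le r\circ\gamma\le s^{1-\e}$ there, and so the subharmonic function $v=\log K(\gamma(\cdot))$ satisfies $|v|\lesssim L$. Hence
\[
\int_{|\zeta|<1/5}v_{\zeta\bar\zeta}\,dV\lesssim L.
\]
The length element $v_{\zeta\bar\zeta}^{1/2}|d\zeta|$ is the pullback of the Fubini-Study metric under $\zeta\mapsto[K(\cdot,\gamma(\zeta))]$ \cite{Kob}. So the images of the endpoints of an arc of length at most $\pi/4$ satisfy the hypothesis of \eqref{e:close}, with $u=s^{1-\e}$.

For $b\in\{0,\zeta_1\}$, consider the length of the part of the segment $[b,\xi]$ on which $|\zeta-b|>s$. By polar coordinates and the Cauchy-Schwarz inequality, its average over $|\xi|<1/10$ is
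\[
\lesssim\int_{|\zeta|<1/5,\ |\zeta-b|>s}\frac{v_{\zeta\bar\zeta}^{1/2}}{|\zeta-b|}\,dV\lesssim L.
\]
Choose $\xi$ for which both lengths are $O(L)$. On the omitted parts $\gamma$ moves by $O(s)$, since $\gamma$ is bounded. Thus $\gamma(0)$ and $\gamma(\zeta_1)$ are joined by $O(L)$ steps, each with $d\lesssim s^{1-3\e}$. By \eqref{e:chain}, $d(\gamma(0),\gamma(\zeta_1))\lesssim s^{1-4\e}$. \qed

\section{Proof of Theorems \ref{t:sos} and \ref{t:weight}}

Let $\Omega$ be a sum-of-squares domain and put $d(z,w)=|1-\langle F(z),F(w)\rangle|$. As on the ball, $d^{1/2}$ obeys the triangle inequality on $\overline\Omega$. Since $1-|F|^2\approx r$, the function $d$ is a gauge. Let $\varphi_b$ be the involution of the unit ball of $\C^{n'}$ that exchanges $b$ and $0$.

\subsection{Proof of Theorem \ref{t:sos}}
The function $\lambda=-\log(1-|F|^2)$ is self-bounded, and $\ddb\lambda$ is the pullback of the invariant metric of the ball. Hence $d$ is $0$-tame.

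We have $g_x\ge\log|\varphi_{F(x)}\circ F|$. So $r\approx r(x)$ and $d(\cdot,x)\lesssim r(x)$ on $A_x$. In particular $A_x+v\subset\Omega$ for $|v|<cr(x)$, and then (F6) gives $K(x+v)\le K_{A_x}(x)\lesssim K(x)$. Chaining this inequality, we get
\begin{equation}\label{e:slow}
K(x)\approx K(y)\quad\text{if }|x-y|\lesssim\min(r(x),r(y)),\qquad\text{and so}\quad k_{2\delta}\approx k_\delta.
\end{equation}

Put $\delta=c_*d(z,w)$, and let $x,y$ be as in Lemma \ref{l:taylor}. Iterating \eqref{e:slow} along the normals gives
\[
K(x)K(y)\lesssim(\delta/r(x))^{C}K(z_\delta)K(w_\delta).
\]
Apply Proposition \ref{p:point} with $B_x=A_x$ and $N\ge C+1$. By (F6) and \eqref{e:sep}, Lemma \ref{l:taylor} applies with $Q\lesssim k_\delta(z)k_\delta(w)$. Together with \eqref{e:slow}, this proves the theorem. \qed

\subsection{Domination by averaging operators}
For $u>0$ choose a maximal family $\zeta_i\in\bO$ with $d(\zeta_i,\zeta_j)\ge u$ for $i\ne j$. Let $\mathcal T(u)=\{T(\zeta_i,C_0u)\}$, with $C_0$ so large that any $z,w$ with $d(z,w)<u$ lie in a common member. The points $F(\zeta_i)$ are $u$-separated on the sphere, so these tents have bounded overlap. For $f\ge0$ define
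\[
\mathcal E_uf=\sum_{T\in\mathcal T(u)}1_T\,k_u\int_Tk_uf\,dV.
\]
Theorem \ref{t:sos}, \eqref{e:slow} and H\"older's inequality give
\begin{equation}\label{e:dom}
P^+f\lesssim\sum_{j\ge-1}\mathcal E_{2^{-j}}f,\qquad\|\mathcal E_u\|_{L^p(\sigma)}\lesssim[\sigma]_p^{1/p}.
\end{equation}
Assume that $[\sigma]_p<\infty$. The tent $T=\Omega$ shows that $\sigma$ and $\nu$ are integrable and that $[\sigma]_p\gtrsim1$. To sum over the scales we need two lemmas.

\begin{lem}\label{l:mean}
Let $r(x)\le t\le\e_0$. There is a set $B$, on which $r\approx r(x)$ and $d(\cdot,x)\lesssim r(x)$, such that
\[
k_t(x)\lesssim K(x)^{1/2}\int_Bk_t(y)K(y)^{1/2}\,dV(y).
\]
\end{lem}

\begin{proof}
Put $\Phi(y)=(2\varphi_{F(x)}(F(y)),\,2(y-x)/R_0)$ and $B=\{y\in\Omega:|\Phi(y)|<1\}\subset U_x$. By \eqref{e:cone}, $E(y)=K(y+t\n(x),\cdot)$ is a bounded holomorphic map of $B$ into $L^2(\Omega)$. By \eqref{e:slow}, $\|E\|\approx k_t$ on $B$.

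For $y\in B$ put $\mu=1-|\Phi(y)|$ and $B'=\{|\Phi-\Phi(y)|<\mu/2\}\subset B$. Since $\Phi$ is uniformly bounded on $\Omega$, the set $B'$ contains $\{g_y<\log(c\mu)\}$. So (F6) gives $K_{B'}(y)\lesssim\mu^{-b}K(y)$ for a constant $b>0$.

Let $S=\sup_B(1-|\Phi|)^b\|E\|K^{-1/2}$, which is finite. Then
\[
\|E(y)\|^2\lesssim\mu^{-b}K(y)\int_{B'}\|E\|^2\,dV\lesssim\mu^{-2b}K(y)\,S\int_B\|E\|K^{1/2}\,dV.
\]
Taking the supremum over $y$ gives $S\lesssim\int_B\|E\|K^{1/2}\,dV$. Finally, $\Phi(x)=0$.
\end{proof}

\begin{lem}\label{l:decay}
For $\delta\le2C_0$ and $t>0$,
\[
\int_{T(\zeta,\delta)\cap\{r<t\}}k_\delta^p\sigma\,dV\lesssim(t/\delta)^{c/[\sigma]_p}\int_{T(\zeta,4\delta)}k_\delta^p\sigma\,dV.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be a large constant. We may assume $t\le\delta/\Lambda$. Put
\[
E_t=\{z:\ r(z)<t,\ d(z,\zeta)^{1/2}<\delta^{1/2}+(\Lambda t)^{1/2}\}.
\]
Then $T(\zeta,\delta)\cap\{r<t\}\subset E_t\subset T(\zeta,4\delta)$.

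Let $z\in E_{t/\Lambda}$, $u=t/\sqrt\Lambda$ and $x=z_u$. Then $k_\delta(z)=k_\delta(x)$ and $k_u(z)=K(x)^{1/2}$. Apply Lemma \ref{l:mean} at $x$, at the scale $\min(\delta,\e_0)$. On the resulting set $B$ we have $r\approx u$, $d(\cdot,z)<Cu$ and $K^{1/2}\approx k_u$. For large $\Lambda$ it follows that $B\subset E_t\setminus E_{t/\Lambda}$. Thus
\[
k_\delta\lesssim\mathcal E_{Cu}\big(k_\delta1_{E_t\setminus E_{t/\Lambda}}\big)\quad\text{on }E_{t/\Lambda}.
\]
Write $I(t)=\int_{E_t}k_\delta^p\sigma\,dV$. By \eqref{e:dom}, $I(t/\Lambda)\le C[\sigma]_p\,(I(t)-I(t/\Lambda))$. So $I(t/\Lambda)\le(1+(C[\sigma]_p)^{-1})^{-1}I(t)$, and we iterate.
\end{proof}

\subsection{Proof of Theorem \ref{t:weight}}
Let $f,h\ge0$. For $T=T(\zeta,\delta)\in\mathcal T(2^{-j})$ write $k_T=k_{2^{-j}}$. Let $a_T$ and $b_T$ be the norms of $k_T1_{T(\zeta,4\delta)}$ in $L^p(\sigma)$ and in $L^{p'}(\nu)$. Then $a_Tb_T\lesssim[\sigma]_p^{1/p}$.

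Let $m=\lceil C[\sigma]_p\rceil$ with $C$ large. For a suitable constant $C'$, the layers
\[
S_{j,l}=\{C'2^{-j-(l+1)m}\le r<C'2^{-j-lm}\},\qquad l\ge0,
\]
cover $T$. Lemma \ref{l:decay} and H\"older's inequality give
\[
\int_Tk_Th\,dV\lesssim a_T\sum_{l\ge0}2^{-l}\|h1_{T\cap S_{j,l}}\|_{L^{p'}(\nu)}.
\]
For fixed $l$, each point lies in at most $m$ of the sets $S_{j,l}$. Therefore
\[
\sum_{j,T}\Big(\frac1{a_T}\int_Tk_Th\,dV\Big)^{p'}\lesssim[\sigma]_p\|h\|_{L^{p'}(\nu)}^{p'}.
\]
Since $[\nu]_{p'}=[\sigma]_p^{1/(p-1)}$, symmetry gives
\[
\sum_{j,T}\Big(\frac1{b_T}\int_Tk_Tf\,dV\Big)^{p}\lesssim[\sigma]_p^{1/(p-1)}\|f\|_{L^p(\sigma)}^p.
\]
By \eqref{e:dom} and H\"older's inequality,
\[
\int(P^+f)h\,dV\lesssim[\sigma]_p^{\frac1p+\frac1{p'}+\frac1{p(p-1)}}\|f\|_{L^p(\sigma)}\|h\|_{L^{p'}(\nu)}.
\]
This is the norm estimate.

Now let $F$ be a polynomial map. We must show that $\int_{T(\zeta,\delta)}k_\delta^2\,dV\lesssim1$, and only small $\delta$ matter. By \eqref{e:slow} and integration along normals, this integral is $\lesssim\int_QK(x)\,dV(x)$, where $Q=T(\zeta,C\delta)\cap\{r\ge\delta\}$. The polynomial map
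\[
\Xi(y)=(\Xi_1,\Xi_2,\Xi_3)=\big(\delta^{-1}\langle F(y)-F(\zeta),F(\zeta)\rangle,\ \delta^{-1/2}(F(y)-F(\zeta)),\ y\big)
\]
is uniformly bounded on $Q$, and $1-|F|^2=-\delta(2\operatorname{Re}\Xi_1+|\Xi_2|^2)$. Hence, for $x\in Q$, we have $|F|<1$ on $\{|\Xi-\Xi(x)|\le c\}$.

Let $\mathcal P$ be the space of entire functions in $L^2(\C^n,(1+|\Xi|^2)^{-n-1})$. Its elements are polynomials of bounded degree, so $\dim\mathcal P\lesssim1$. Fix $x\in Q$, and let $h=K(\cdot,x)/K(x)^{1/2}$, extended by zero outside $\Omega$. Let $\chi$ be a fixed cutoff supported in $\{|\cdot|<c\}$ and equal to $1$ near $0$. Solve $\db u=\db(h\,\chi(\Xi-\Xi(x)))$ on $\C^n$ by H\"ormander's theorem, with the weight
\[
n\log|\Xi-\Xi(x)|^2+\log(1+|\Xi|^2).
\]
The weighted norm of $u$ is $O(1)$, and the singularity forces $u(x)=0$. Thus $h\,\chi(\Xi-\Xi(x))-u$ lies in $\mathcal P$, has norm $O(1)$, and equals $K(x)^{1/2}$ at $x$. So on $Q$, $K(x)$ is dominated by the diagonal of the reproducing kernel of $\mathcal P$. It follows that $\int_QK\,dV\lesssim\dim\mathcal P\lesssim1$. \qed

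\section{An example}

Let $q(z)=z_1^2+z_2^2+z_3^2$ and
\[
\Omega=\{(z,w)\in\C^3\times\C:\ |w|^2+|q(z)|^2+|z|^6<1\},\qquad F=(w,q(z),z^{\otimes3}).
\]
At $(0,1)$ the type is $6$ and the multitype is $(1,4,4,4)$. So $\Omega$ is not simple, nor even h-extendible. We show that $k_\delta^2\lesssim1/V(T)$ on every tent $T=T(\zeta,\delta)$. Then $[\sigma]_p\lesssim\mathcal B_p(\sigma)$, and $P^+$ is bounded on $L^p(\sigma)$ for every $1<p<\infty$ and every weight with $\mathcal B_p(\sigma)<\infty$.

Let $x=(a,w_0)\in\Omega$ have $r(x)\approx\delta$, with $\delta$ small, and put $T_x=\{d(\cdot,x)<C\delta\}$. It suffices to prove $K(x)V(T_x)\lesssim1$. Put $\ell(y)=\langle F(y)-F(x),F(x)\rangle$. On $T_x$ we have $|\ell|\lesssim\delta$ and $|F-F(x)|\lesssim\sqrt\delta$. Define $\tau$ by $\tau(|a|+\tau)^2=\sqrt\delta$, and put $R=|a|+\tau$. Since
\[
|z^{\otimes3}-a^{\otimes3}|\approx(|z|+|a|)^2\min_{\xi^3=1}|z-\xi a|,
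\]
the $z$-coordinate of a point of $T_x$ lies in one of the three balls $\B(\xi a,C\tau)$.

If $|w_0|\le1/2$, then $\tau\approx\sqrt\delta$. So $T_x$ lies in at most three balls of radius $C\sqrt\delta$, on which $|\nabla\ell|\approx1$. This gives $V(T_x)\lesssim\delta^5$, while an inner tangent ball gives $K(x)\lesssim\delta^{-5}$.

If $|w_0|>1/2$, use $(z,\ell)$ as coordinates. A level set of $q$ has $4$-dimensional area $\lesssim u^4$ in any ball of radius $u$, and $|\nabla q|\approx|z|$. The coarea formula, with a dyadic decomposition about $z=0$ when $|a|\lesssim\tau$, gives $V(T_x)\lesssim\delta^3\tau^4R^{-2}$.

On the other hand, $\Omega$ contains $U\times\{|\ell|<c\delta\}$, where
\[
U=\{z:\ |z-a|<c\tau,\ |q(z)-q(a)|<c\sqrt\delta\}.
\]
Let $h$ be holomorphic on $U$. There is a point $b$ with $q(b)=q(a)$, $|b-a|\le c\tau/2$, $|b|\gtrsim R$ and $|h(b)|\ge|h(a)|$. Indeed, take $b=a$ if $|a|\ge c\tau/4$, and otherwise use the maximum principle on $\{q=q(a)\}$. Near $b$, the function $q/R$ and two of the $z_j$ are coordinates with Jacobian $\approx1$. In them, $U$ contains a polydisc about $b$ with radii comparable to $\sqrt\delta/R,\tau,\tau$. Hence $K(x)\lesssim\delta^{-2}K_U(a)\lesssim\delta^{-3}\tau^{-4}R^2$, as required.

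\section{Directions for generalization}

\noindent{\bf 1.} The proof of Theorem \ref{t:main} applies to every smoothly bounded pseudoconvex domain with Catlin's property (P). We do not know a geometric description of the gauges for which one can take $\e=0$.

\medskip\noindent{\bf 2.} Theorem \ref{t:main} does not assert that $P$ is bounded on $L^p$. The passage from kernel bounds to norm bounds in Section 7 uses the estimate without loss and the bounded overlap of tents. It would be useful to know when $d_a$ is doubling.

\medskip\noindent{\bf 3.} Theorem \ref{t:weight} gives a sufficient condition, and we do not claim that it is necessary. Its exponent is the one that occurs for matrix weights \cite{CIM}, and is larger than the exponent $\max\{1,1/(p-1)\}$ obtained in \cite{HWW} on simple domains. We leave open the best exponent on sum-of-squares domains.

\end{document}
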